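\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\Fin}{\mathcal F}
\newcommand{\Lin}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Read}{\mathcal R}
\newcommand{\sRead}{\widetilde{\mathcal R}}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Norm-attaining operators on Read's spaces]{Norm-attaining operators on Read's space and its smooth renormings: a short proof}
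\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han, Mart\'in and Rodr\'iguez-Vidanes proved that every compact operator on Read's space $\Read$, or on its smooth renorming $\sRead$, is a limit of norm-attaining operators of finite rank. Their main step is that compact Hilbertian smoothing preserves the density of norm-attaining operators for finite-dimensional ranges. We derive these results from a single application of the Hahn--Banach theorem, made to the operator for $\Read$ and to its adjoint for the smoothing. The argument also gives the converse of the smoothing theorem. It applies to any two equivalent norms which have the same norm-attaining functionals and whose dual norms differ by a function of class $C^2$ away from the origin.
\end{abstract}

\maketitle

\section{Introduction}

We work over the real scalars. Given Banach spaces $Z$ and $F$, the symbols $\Lin(Z,F)$, $\K(Z,F)$ and $\Fin(Z,F)$ stand for the bounded, the compact and the finite-rank operators from $Z$ into $F$. The set $\NA(Z,F)$ consists of those $T\in\Lin(Z,F)$ which \emph{attain their norm}, meaning that $\|Tz\|=\|T\|$ for some $z$ of norm one.

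Norm-attaining functionals are always dense, by the theorem of Bishop and Phelps \cite{BP}, while norm-attaining operators need not be, as Lindenstrauss showed \cite{Lin}. It is a long-standing question whether density can fail for a finite-dimensional range, in particular for the Euclidean plane \cite[Question~6]{JW}. Kadets, L\'opez-P\'erez, Mart\'in and Werner \cite{KLMW} showed that it cannot fail if $\NA(Z,\R)$ contains a dense linear subspace of $Z^*$. Read's renorming $\Read$ of $c_0$ \cite{Read} is therefore a natural test case, since $\NA(\Read,\R)$ does not even contain a plane \cite{Rmo}. The same applies to the smooth space $\sRead$ of \cite[Example~12]{KLM}, which is obtained from $\Read$ by a construction of Debs, Godefroy and Saint Raymond \cite{DGS}.

Both cases were recently settled by Han, Mart\'in and Rodr\'iguez-Vidanes \cite[Theorem~3.5 and Corollary~4.4]{HMR}: for every Banach space $F$,
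\begin{equation}\label{eq:main}
\overline{\NA(Z,F)\cap\Fin(Z,F)}=\K(Z,F)\qquad\bigl(Z\in\{\Read,\sRead\}\bigr),
\end{equation}
and so $\NA(Z,F)$ is dense in $\Lin(Z,F)$ when $F$ is reflexive. They pass from $\Read$ to $\sRead$ by a general transfer theorem \cite[Theorem~4.3]{HMR}, which says that the smoothing of \cite{DGS} preserves the density of norm-attaining operators for all finite-dimensional ranges. This is the hard part of their argument. After renorming the range, they locate points of contact between convex bodies and lift a perturbation of the operator to a Hilbert space. They then enclose the perturbed Hilbert ball in a tangent ball, dilate, and recenter. We know of no other proof.

The purpose of this note is to give a simpler proof of \eqref{eq:main} and of the transfer theorem. Our only tool is Lemma~\ref{lem:absorb}: if $s$ is a seminorm and $\|Sz\|+s(z)$ attains its maximum on the unit ball, then a perturbation of $S$ dominated by $s$ attains its norm. This is a reformulation of \cite[Lemma~3.1]{HMR}, and similar rank-one perturbations are familiar from the applications of Stegall's variational principle \cite{Ste}. With $s$ a multiple of the tail of Read's series, it gives \eqref{eq:main} for $\Read$ (Theorem~\ref{thm:read}). That part is a condensed form of the argument in \cite{HMR}.

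The new observation is that the same lemma, applied to the \emph{adjoint}, also proves the transfer theorem. Smoothing adds to the dual norm a term $\rho$ which is of class $C^2$ away from the origin. Replacing a surjection $T\colon X\to E$, with $E$ finite-dimensional, by a nearby operator $S$ produces the error $\rho\circ T^*-\rho\circ S^*$ on $E^*$, which is small together with its second derivatives on the unit sphere. If a small Euclidean norm has been set aside beforehand, its sum with this error is a small \emph{norm} on $E^*$, and the lemma absorbs it. From the proof in \cite{HMR} we keep only the idea of renorming the range (see Remark~\ref{rem:compare}). Its two geometric lemmas, the lifting to the Hilbert space, the dilation and the accompanying estimates are not needed. Since only the smoothness of $\rho$ matters, we obtain a more general statement which is symmetric in the two norms (Theorem~\ref{thm:transfer}).

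Section~\ref{sec:prelim} describes the spaces. Section~\ref{sec:read} deals with $\Read$, and Section~\ref{sec:smooth} with the transfer theorem and $\sRead$. Section~\ref{sec:rank}, which is not needed for \eqref{eq:main}, applies the method to operators of prescribed rank. Apart from textbook facts, everything that we use is proved below.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects the few properties of the two spaces that enter the proofs.

\subsection{Notation}
The closed unit ball and the unit sphere of $Z$ are $B_Z$ and $S_Z$. If $r$ is an equivalent norm on $Z$, then $B_r$ is its unit ball, $r^*$ is its dual norm, and $\|T\|_r$ is the norm of an operator $T$ defined on $(Z,r)$. Differentiability is meant in the Fr\'echet sense. We denote by $P_M$ the projection of $c_0$ onto its first $M$ coordinates, and by $(e_n)_n$ the canonical basis of $\ell_1=c_0^*$. The following facts are standard.

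\begin{lemma}\label{lem:c0}
Let $Z$ be $c_0$ with an equivalent norm, and let $T\in\Lin(Z,F)$. If $T$ is compact, then $\|T-TP_M\|\to0$. If $F$ is reflexive, then $T$ is compact.
\end{lemma}

\begin{proof}
By Schauder's theorem, $T$ is compact if and only if $T^*(B_{F^*})$ is relatively compact in $\ell_1$. In that case $P_M^*$ tends to the identity uniformly on this set, which is the first assertion. If $F$ is reflexive, the set is weakly compact, hence compact by the Schur property of $\ell_1$.
\end{proof}

\subsection{Read's space}
The space $\Read$ of \cite{Read} is $c_0$ with the equivalent norm
$$
p_\Read(x):=\|x\|_\infty+\sum_{n=1}^\infty|w_n(x)|,\qquad w_n:=2^{-a_n^2}(u_n-e_{a_n})\in\ell_1 .
$$
Here $(u_n)_n$ runs infinitely often through the finitely supported rational sequences, and the positive integers $a_n$ increase strictly and satisfy $a_n>\max\supp u_n$ and $a_n\ge\|u_n\|_1$. We only need that
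\begin{equation}\label{eq:read}
\supp w_n\subseteq\{1,\dots,a_n\}\qquad\text{and}\qquad\sum_{n=1}^\infty\|w_n\|_1<\infty .
\end{equation}

\subsection{Smooth Read spaces}
Let $(X,q)$ be a Banach space, let $G$ be a Hilbert space, and let $U\in\Lin(G,X)$ have dense range. As $U(B_G)$ is weakly compact, the set
$$
B_p:=B_q+U(B_G)
$$
is closed, and it is the unit ball of an equivalent norm $p$. We call $p$ a \emph{Hilbertian smoothing} of $q$. For compact $U$ this is the construction of \cite[Theorem~9(4)]{DGS}; see also \cite[Lemma~11]{KLM}. We write $\sRead$ for $c_0$ endowed with any Hilbertian smoothing of $p_\Read$.

\begin{lemma}\label{lem:smoothing}
If $p$ is a Hilbertian smoothing of $q$, then
\begin{equation}\label{eq:H}\tag{H}
\NA((X,p),\R)=\NA((X,q),\R)\quad\text{and}\quad p^*-q^*\text{ is of class $C^2$ on }X^*\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
The supremum of $f\in X^*$ on $B_p$ is the sum of its suprema on $B_q$ and on $U(B_G)$, and the last of these is always attained. Hence $f$ attains its norm for $p$ exactly when it does so for $q$, and $p^*(f)-q^*(f)=\|U^*f\|$. Finally, $U^*$ is injective, and a Hilbert norm is of class $C^2$ away from the origin.
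\end{proof}

\section{Read's space}\label{sec:read}

We begin with the lemma on which the whole paper rests, and apply it to the tail of the series defining $p_\Read$.

\begin{lemma}\label{lem:absorb}
Let $Z$ and $W$ be Banach spaces, $S\in\Lin(Z,W)$, $C>0$, and let $s$ be a seminorm on $Z$. Suppose that
$$
\|Sz\|+s(z)\le C\|z\|\qquad(z\in Z),
$$
with equality at a point $z_0$ such that $Sz_0\ne0$. Then there is $A\in\Lin(Z,W)$ such that $\|Az_0\|=\|A\|\,\|z_0\|$ and $\|(A-S)z\|\le s(z)$ for all $z\in Z$. Moreover, $Az_0$ is a positive multiple of $Sz_0$, and $\ran A=\ran S$.
\end{lemma}

\begin{proof}
The Hahn--Banach theorem provides a linear functional $h$ with $|h|\le s$ and $h(z_0)=s(z_0)$. Put
$$
Az:=Sz+h(z)\,\frac{Sz_0}{\|Sz_0\|}.
$$
Then $\|Az\|\le\|Sz\|+s(z)\le C\|z\|$ for all $z$, while $Az_0$ is a positive multiple of $Sz_0$ of norm $\|Sz_0\|+s(z_0)=C\|z_0\|$. The two ranges contain $Sz_0$ and agree modulo this vector, so they are equal.
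\end{proof}

\begin{theorem}\label{thm:read}
For every Banach space $F$, the set $\NA(\Read,F)\cap\Fin(\Read,F)$ is dense in $\K(\Read,F)$. If $F$ is reflexive, it is dense in $\Lin(\Read,F)$.
\end{theorem}

\begin{proof}
Let $T\in\K(\Read,F)$ be nonzero, and let $\|T\|_\infty$ be its norm as an operator on $(c_0,\|\cdot\|_\infty)$. Take $N$ so large that $S:=TP_{a_N}\ne0$, and put
$$
q(x):=\|x\|_\infty+\sum_{n\le N}|w_n(x)|,\qquad c:=\|S\|_q\le\|T\|_\infty,\qquad s(x):=c\sum_{n>N}|w_n(x)|.
$$
By \eqref{eq:read} we have $q(P_{a_N}x)\le q(x)$, so $S(B_q)=S(B_q\cap\ran P_{a_N})$ is compact and $S$ attains its norm for $q$ at some $z_0$. Thus $\|Sx\|+s(x)\le c\,p_\Read(x)$ for all $x$, with equality at $z_0$. Lemma~\ref{lem:absorb} gives a finite-rank $A\in\NA(\Read,F)$ with
$$
\|A-T\|\le\|TP_{a_N}-T\|+\|T\|_\infty\sum_{n>N}\|w_n\|_1 .
$$
The right-hand side tends to $0$ as $N\to\infty$, by Lemma~\ref{lem:c0} and \eqref{eq:read}. The reflexive case also follows from Lemma~\ref{lem:c0}.
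\end{proof}

\section{Smooth renormings}\label{sec:smooth}

We now show that two norms related by \eqref{eq:H} behave alike with respect to finite-dimensional ranges. The first lemma is Lemma~\ref{lem:absorb} for adjoints. The second is a classical remark on support functions (compare \cite[Section~1.7]{Sch}), and it will supply the seminorm.

\begin{lemma}\label{lem:adjoint}
Let $X$ and $E$ be Banach spaces with $\dim E<\infty$, $S\in\Lin(X,E)$, $C>0$, and let $s$ be a seminorm on $E^*$. Suppose that
$$
\|S^*\xi\|+s(\xi)\le C\|\xi\|\qquad(\xi\in E^*),
$$
with equality at a point $\xi_0$ such that $S^*\xi_0\in\NA(X,\R)\setminus\{0\}$. Then there is $A\in\NA(X,E)$ with $\rank A=\rank S$ and $\|A-S\|\le\max\{s(\xi)\colon\xi\in S_{E^*}\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:absorb} to $S^*$. Since $E$ is finite-dimensional, the resulting operator is the adjoint of some $A\in\Lin(X,E)$, which has the required rank and distance to $S$. Being a multiple of $S^*\xi_0$, the functional $A^*\xi_0$ attains its norm at some $x\in S_X$. Hence
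$$
\|A\|\,\|\xi_0\|=\|A^*\xi_0\|=|\xi_0(Ax)|\le\|Ax\|\,\|\xi_0\|,
$$
and $A$ attains its norm at $x$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\varphi$ be an even, positively homogeneous function on a finite-dimensional Euclidean space with norm $|\cdot|$, of class $C^2$ away from the origin. If $|\varphi(\xi)|<1$ and $\|D^2\varphi(\xi)\|\le1$ whenever $|\xi|=1$, then $s:=|\cdot|+\varphi$ is a norm and $s\le2|\cdot|$.
\end{lemma}

\begin{proof}
Only the convexity of $s$ needs a proof. Let $|\xi|=1$. The Hessian $D^2s(\xi)$ annihilates $\xi$, because the gradient of $s$ is constant along rays. For $\eta\perp\xi$ we have $D^2s(\xi)(\eta,\eta)=|\eta|^2+D^2\varphi(\xi)(\eta,\eta)\ge0$. By homogeneity, $D^2s$ is positive semidefinite at every nonzero point, so $s$ is convex on every line that misses the origin. On the other lines, $s(t\xi)=|t|s(\xi)$ is convex as well.
\end{proof}

\begin{theorem}\label{thm:transfer}
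Let $p$ and $q$ be equivalent norms on a Banach space $X$ which satisfy \eqref{eq:H}; for instance, $p$ may be a Hilbertian smoothing of $q$. The following assertions are equivalent.
\begin{enumerate}
\item[\rm(a)] $\NA((X,q),F)$ is dense in $\Lin(X,F)$ for every finite-dimensional Banach space $F$.
\item[\rm(b)] $\NA((X,p),F)$ is dense in $\Lin(X,F)$ for every finite-dimensional Banach space $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
As \eqref{eq:H} is symmetric, it is enough to deduce (b) from (a). Let $T\in\Lin(X,F)$ be nonzero and let $\eps>0$. We regard $T$ as an operator onto the subspace $E:=\ran T$ of $F$, so that $T^*$ is injective. Put $\rho:=p^*-q^*$, and fix a Euclidean norm $|\cdot|$ on $E^*$ with $|\cdot|\le\eps\|\cdot\|$.

\medskip
\emph{Step 1: the seminorm.} For $S\in\Lin(X,E)$, let
$$
s_S(\xi):=|\xi|+\rho(T^*\xi)-\rho(S^*\xi)\qquad(\xi\in E^*).
$$
The function $(S,\xi)\mapsto\rho(S^*\xi)$ is of class $C^2$ on the open set where $S^*\xi\ne0$, and this set contains the compact set $\{T\}\times\{|\xi|=1\}$. Therefore $\rho\circ T^*-\rho\circ S^*$ and its Hessian tend to $0$ uniformly on $\{|\xi|=1\}$ as $S\to T$. By Lemma~\ref{lem:convex}, $T$ has a neighbourhood $V$ such that, for every $S\in V$,
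$$
s_S\text{ is a norm on }E^*,\qquad s_S\le2\eps\|\cdot\|,\qquad\|S-T\|_p<\eps .
$$

\emph{Step 2: the operator.} Let
$$
C:=\max_{\xi\in S_{E^*}}\bigl(p^*(T^*\xi)+|\xi|\bigr)\qquad\text{and}\qquad\omega(\xi):=C\|\xi\|-|\xi|-\rho(T^*\xi).
$$
The choice of $C$ says that $\omega(\xi)\ge q^*(T^*\xi)$ on $S_{E^*}$, with equality at some point. In particular, the continuous function $\omega$ is positive on $S_{E^*}$, so
$$
\|y\|_\omega:=\max_{\xi\in S_{E^*}}\frac{|\xi(y)|}{\omega(\xi)}
$$
is a norm on $E$ (whether or not $\omega$ is convex). An operator $S\colon(X,q)\to(E,\|\cdot\|_\omega)$ has norm $\max_{\xi\in S_{E^*}}q^*(S^*\xi)/\omega(\xi)$, which equals $1$ for $S=T$. Applying (a) to this range and normalizing, we find $S\in V$ of norm $1$ and $x_0\in B_q$ with $\|Sx_0\|_\omega=1$. Choose $\xi_0\in S_{E^*}$ with $|\xi_0(Sx_0)|=\omega(\xi_0)$. Then
$$
q^*(S^*\xi)\le\omega(\xi)\quad(\xi\in E^*)\qquad\text{and}\qquad|(S^*\xi_0)(x_0)|=q^*(S^*\xi_0)=\omega(\xi_0)>0 .
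$$
So $S^*\xi_0$ is nonzero and attains its norm for $q$, hence also for $p$ by \eqref{eq:H}. Moreover,
$$
p^*(S^*\xi)+s_S(\xi)=q^*(S^*\xi)+|\xi|+\rho(T^*\xi)\le C\|\xi\|\qquad(\xi\in E^*),
$$
with equality at $\xi_0$. Lemma~\ref{lem:adjoint} yields $A\in\NA((X,p),E)\subseteq\NA((X,p),F)$ with $\|A-S\|_p\le2\eps$, and then $\|A-T\|_p<3\eps$.
\end{proof}

\begin{corollary}\label{cor:smoothread}
For every Banach space $F$, the set $\NA(\sRead,F)\cap\Fin(\sRead,F)$ is dense in $\K(\sRead,F)$. If $F$ is reflexive, it is dense in $\Lin(\sRead,F)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:c0}, it suffices to approximate an operator of finite rank, which we regard as taking values in its range. This is possible by Theorem~\ref{thm:transfer}, since $p_\Read$ satisfies (a) by Theorem~\ref{thm:read}.
\end{proof}

Theorem~\ref{thm:read} and Corollary~\ref{cor:smoothread} together give \eqref{eq:main}, and \cite[Theorem~4.3]{HMR} is the implication (a)$\Rightarrow$(b) for a Hilbertian smoothing with compact $U$.

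\begin{remark}\label{rem:compare}
For a Hilbertian smoothing, the unit ball of $\|\cdot\|_\omega$ is
$$
\{y\in E\colon y+TU(B_G)+\mathcal E\subseteq CB_E\},
$$
where $\mathcal E$ is the small ellipsoid with support function $|\cdot|$. Without $\mathcal E$, this is the body introduced in the first step of the proof of \cite[Theorem~4.3]{HMR}. The margin $\mathcal E$ is what makes $s_S$ convex, and so allows Lemma~\ref{lem:adjoint} to finish the proof at once.
\end{remark}

\section{Norm-attaining operators of prescribed rank}\label{sec:rank}

The perturbations above preserve the rank, so they also answer questions of existence. For compact Hilbertian smoothings, the next result is \cite[Corollary~5.6]{HMR}, where it is deduced from a second-order characterization of the norm-attaining operators onto $\ell_2^k$.

\begin{proposition}
Let $p$ and $q$ be equivalent norms on a Banach space $X$ which satisfy \eqref{eq:H}, and let $k\ge1$. Then $\NA((X,p),\ell_2^k)$ contains an operator of rank $k$ if and only if $\NA((X,q),\ell_2^k)$ does.
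\end{proposition}

\begin{proof}
Write $|\cdot|$ for the norm of $\ell_2^k$, and let $\rho:=p^*-q^*$. Suppose that $S\colon X\to\ell_2^k$ is onto and that $\|S\|_q=|Sx_0|=q(x_0)=1$. Then $q^*(S^*\xi)\le|\xi|$, with equality at $\xi_0:=Sx_0$, and $S^*\xi_0$ attains its norm for $q$, hence for $p$. For large $c>0$, Lemma~\ref{lem:convex} applied to $-c^{-1}\rho\circ S^*$ shows that $s:=c|\cdot|-\rho\circ S^*$ is a norm. Since $p^*(S^*\xi)+s(\xi)\le(1+c)|\xi|$, with equality at $\xi_0$, Lemma~\ref{lem:adjoint} gives the desired operator. The converse follows by symmetry.
\end{proof}

\begin{remark}
Lemma~\ref{lem:absorb} also covers \cite[Theorem~6.1]{HMR}, by the argument given there. The norm of Mart\'in's space $\mathfrak X$ \cite{Mar} is $q+t$, where $t$ is a continuous seminorm and $q$ is an equivalent norm on $c_0$ for which all finitely supported functionals attain their norm. Given linearly independent $y_1,\dots,y_k\in F$, let $Sx:=\sum_{j\le k}e_j(x)y_j$, viewed as an operator onto its range. Its adjoint attains its norm and has finitely supported values, so $S$ attains its norm for $q$. Taking $s=\|S\|_q\,t$ in the lemma, we get an operator of rank $k$ in $\NA(\mathfrak X,F)$. We do not address the density problem for $\mathfrak X$ left open in \cite{HMR}.
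\end{remark}

\subsection*{AI Declaration}
This note, including its proofs, was produced by Claude (Anthropic).

\end{document}
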